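\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\termdefine}[1]{\textbf{#1}}

\begin{document}

\title{A short proof that the high-girth process saturates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-girth process of Linial and Simkin starts from a Hamilton cycle on an even number $n$ of vertices. It repeatedly joins a random pair of minimum-degree vertices that lie at distance at least $g-1$. They proved that for fixed $k\ge3$ and $c<1$, and $g\le c\log_{k-1}(n)$, the process reaches a $k$-regular graph with high probability.

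We give a short, elementary proof of this theorem. It consists of a comparison with a uniformly random matching and one union bound, and uses no nibble, martingale or concentration inequality. It also gives an explicit bound on the failure probability, and allows $g$ to be as large as $\log_{k-1}(n)-7\log_{k-1}\log(n)$.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

A graph has \termdefine{girth} at least $g$ if none of its cycles is shorter than $g$. For fixed $k\geq 3$, how large can the girth of a $k$-regular graph on $n$ vertices be? Counting the vertices in a ball gives the Moore bound, $(2+o(1))\log_{k-1}(n)$. Erd\H{o}s and Sachs \cite{ES} showed that $(1-o(1))\log_{k-1}(n)$ is attainable. For suitable $k$ and $n$, the algebraic construction of Lubotzky, Phillips, and Sarnak \cite{LPS} raises the leading constant to $4/3$, and a recent further improvement is reported in \cite[Section 2.1]{KR}.

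A natural way to produce such graphs at random is to add one edge at a time, choosing uniformly among the edges that violate no constraint. Processes of this kind were analyzed by Ruci\'nski and Wormald \cite{RW} under a degree constraint, and by Osthus and Taraz \cite{OT} and Bohman \cite{Boh}, among others, with forbidden subgraphs. Linial and Simkin \cite{LS} introduced the following process, which controls the degrees and the girth together. Its output has since been used to construct codes \cite{Apte}.

Let $k,g\ge3$ be integers, and let $G_0=G$ be a graph with maximum degree at most $k$. Given $G_t$, proceed as follows.
\begin{itemize}
\item Let $W_t$ be the set of vertices of minimum degree in $G_t$. A pair in $W_t$ is \termdefine{available} if its two vertices are at distance at least $g-1$ in $G_t$, and \termdefine{forbidden} otherwise.
\item If $G_t$ is $k$-regular, or no pair is available, then $G_{t+1}=G_t$.
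\item In all other cases, step $t+1$ picks a uniformly random available pair $e_{t+1}$, and $G_{t+1}=G_t+e_{t+1}$.
\end{itemize}
This is the \termdefine{$(G,g,k)$-high-girth process}. It \termdefine{saturates} if it reaches a $k$-regular graph. It never creates a cycle shorter than $g$, so the only question is whether it gets stuck.

We prove the main theorem of \cite{LS} in the following quantitative form.

\begin{thm}\label{thm:main}
Let $k,g\ge3$ be integers, let $n$ be even, and let $G$ be a Hamilton cycle on $n$ vertices. The $(G,g,k)$-high-girth process fails to saturate with probability at most
\[
10^4\,\frac{(k-1)^{g}\,(g\log n)^3}{n}.
\]
In particular, for fixed $k\geq 3$ and $0<c<1$, it saturates with high probability whenever $g\le c\log_{k-1}(n)$, and even whenever $g\le\log_{k-1}(n)-7\log_{k-1}\log(n)$.
\end{thm}

The enumeration theorem of \cite{LS} follows as well, in the same extended range.

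\begin{thm}\label{thm:count}
Fix $k\ge3$, let $n$ be even and large, and let $g\le\log_{k-1}(n)-7\log_{k-1}\log(n)$. Then at least $(\Omega(n))^{kn/2}$ labeled $k$-regular graphs on $n$ vertices have girth at least $g$.
\end{thm}

\begin{rmk}
In \cite{LS} the parameter $g$ may be any real number. This adds no generality. Rounding $g$ up does not change the process, and a value $g\le2$ differs from $g=3$ only in allowing idle steps that pick an existing edge. These replacements affect the bound in Theorem \ref{thm:main} by a factor depending only on $k$.
\end{rmk}

The only earlier proof of saturation that we know is the original one. It splits the construction of each perfect matching into phases. Moore's bound and a first-moment calculation handle the first phase, and settle the case $c<1/3$. For larger $c$, path counts of every length are carried through several rounds of a nibble in the style of Grable \cite{Gra}. Each round uses the Kim--Vu inequality \cite{KV} and a martingale analysis in the spirit of the differential equation method \cite{Wor}. A separate deterministic argument deals with the last steps.

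The present proof treats all steps alike. It retains four ideas from \cite{LS}:\footnote{Statement numbers refer to the arXiv version of \cite{LS}.} adding one perfect matching at a time, estimating the probability that given edges are chosen at given times (Claim 2.6 there), describing a path by $k-1$ options per edge (Lemma 2.8 there), and counting graphs by counting runs. No result of \cite{LS} is assumed. Bounding high moments of a greedy process up to a stopping time is also an established technique; see, for example, Glock, Joos, Kim, K\"uhn, and Lichev \cite[Section 6]{GJKKL}.

Two changes make the later phases unnecessary. First, we replace the estimate for the first phase by an inequality that remains valid down to the last pair of vertices, provided no vertex has been in too many forbidden pairs. Second, we apply it to trees rather than to single paths, and this shows that the proviso is likely to hold throughout.

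Section \ref{sec:main} derives Theorem \ref{thm:main} from this inequality, which is proved in Section \ref{sec:claim}. Theorem \ref{thm:count} is deduced in Section \ref{sec:count}, and Section \ref{sec:closing} lists some questions.

\subsection{Notation}

Logarithms without a base are natural. We write $[j]=\{1,\dots,j\}$ and $(x)_j=x(x-1)\cdots(x-j+1)$. All graphs have vertex set $[n]$, and a pair is a set of two vertices. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

\section{Reaching a regular graph: proof of Theorem \ref{thm:main}}\label{sec:main}

Started from a Hamilton cycle, the process runs in rounds $d=3,\dots,k$. If round $d$ is reached, it is a $(G',g,d)$-high-girth process for some $(d-1)$-regular graph $G'$. Since $\sum_{d=3}^k(d-1)^{g-1}\le(k-1)^g$, Theorem \ref{thm:main} follows by applying the next proposition to each round.

\begin{prop}\label{prop:round}
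Let $k,g\ge3$ be integers, let $n$ be even, and let $G$ be any $(k-1)$-regular graph on $n$ vertices. The $(G,g,k)$-high-girth process fails to saturate with probability at most $10^4(k-1)^{g-1}(g\log n)^3/n$.
\end{prop}

Fix such a graph $G$, and put
\[
D=(k-1)^{g-1},\qquad K=\lceil 4g\log n\rceil,\qquad \varepsilon=4/K.
\]
As $n\ge4$, we have $K\le5g\log n$ and $\varepsilon<1/2$. We will bound the failure probability by $68DK^3/n$, which suffices. We may assume that this quantity is less than $1$. Then
\begin{equation}\label{eq:parameters}
n^{\varepsilon g}\le e\qquad\text{and}\qquad (1-D/n)^g\ge1-gD/n\ge1/2.
\end{equation}

The edges added by the process are called \termdefine{chords}. They form a matching, and for $t<n/2$ the set $W_t$ consists of the vertices that this matching does not yet cover.

\subsection{Crowded vertices and patterns}

\begin{definition}
A vertex $v\in W_t$ is \termdefine{crowded} at time $t$ if it belongs to at least $|W_t|/K$ forbidden pairs. Let $\tau$ be the first time $0\le t<n/2$ at which some vertex is crowded, with $\tau=\infty$ if there is no such time.
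\end{definition}

A vertex of $W_t$ that is not crowded belongs to an available pair, because $|W_t|/K\le|W_t|-1$. So the process cannot get stuck before time $\tau$. In particular, $|W_t|=n-2t$ whenever $t<n/2$ and $t\le\tau$, and if $\tau=\infty$ then the process saturates. It remains to bound $\Prob[\tau=t]$ for each $t$. Fix $0\le t<n/2$, and write
\[
m=n-2t,\qquad r=\lceil m/K\rceil.
\]

\begin{definition}
A \termdefine{pattern} consists of $a\ge0$ disjoint pairs $f_1,\dots,f_a$, labeled by distinct steps $t_1,\dots,t_a\in[t]$, and a set $U$ of $b\le m$ vertices outside these pairs. The pattern \termdefine{occurs} if $e_{t_i}=f_i$ for every $i$, and $U\subseteq W_t$.
\end{definition}

The following claim is our only probabilistic estimate. We prove it in Section \ref{sec:claim}.

\begin{clm}\label{clm:pattern}
Every pattern satisfies
\[
\Prob[\text{the pattern occurs and }\tau\ge t]\le\left(\frac{2^a\,(m)_b}{(n)_{2a+b}}\right)^{1-\varepsilon}.
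\]
\end{clm}

The fraction is the exact probability of the pattern when the distance constraint is dropped. Thus, until a vertex becomes crowded, the whole cost of the constraint is the exponent $1-\varepsilon$.

\subsection{Counting witnesses}

Suppose that $\tau=t$. Then some $v\in W_t$ is within distance $g-2$ of $r$ other vertices $u_1,\dots,u_r\in W_t$. Take a breadth-first search tree of $G_t$ rooted at $v$, and let $T$ be the union of its paths from $v$ to $u_1,\dots,u_r$. The chords of $T$, labeled by the steps at which they were chosen, and the set $U=\{v,u_1,\dots,u_r\}$ form a pattern that occurs. We call it a \termdefine{witness}.

Let $\mF$ be the family of all patterns that arise as witnesses in some run with $\tau=t$. This family is not random. For $\pi\in\mF$, let $a(\pi)$ be its number of chords.

\begin{lem}\label{lem:witness}
Every $\pi\in\mF$ satisfies $2a(\pi)+r+1\le\min\{rg,D\}$. Moreover,
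\[
\sum_{\pi\in\mF}\left(\frac{2}{n^2}\right)^{a(\pi)}\le n\binom Dr.
\]
\end{lem}

\begin{proof}
We encode each path in $G_t$ that starts at $v$ as a word over the alphabet $[k-1]$, with one letter for each edge.
\begin{itemize}
\item At $v$, and at a vertex entered by a chord, the path can only continue along one of the $k-1$ edges of $G$. Number them $1,\dots,k-1$ in the order of their other endpoints.
\item At a vertex entered by an edge of $G$, the path can continue along one of the other $k-2$ edges of $G$, or along a chord. Number the former $1,\dots,k-2$ in the same way, and give the chord the number $k-1$.
\end{itemize}
Different paths receive different words, and the word alone determines which of its letters stand for chords. The number of words of length at most $g-2$ is $\sum_{\ell=0}^{g-2}(k-1)^\ell\le D$.

Let $S$ be the set of the $r$ words that encode the paths in $T$ from $v$ to $u_1,\dots,u_r$. The vertices of $T$ correspond bijectively to the prefixes of words in $S$, including the empty prefix. Hence $T$ has at most $D$ vertices, and also at most $1+r(g-2)\le rg$. The $2a(\pi)+r+1$ vertices of the witness all lie in $T$, which proves the first assertion.

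There are at most $n\binom Dr$ choices for $v$ and $S$. Fix one. The chords of $T$ correspond to the prefixes whose last letter stands for a chord, so their number $a$ is now determined. For each of these prefixes, specify the vertex to which the chord leads and the step at which it was chosen. This can be done in at most $(nt)^a\le(n^2/2)^a$ ways. Since $G$ is known, these data let us rebuild $T$ from the root outwards, and so they determine the witness. Each choice of $v$ and $S$ therefore contributes at most $1$ to the sum.
\end{proof}

\subsection{The union bound}

\begin{proof}[Proof of Proposition \ref{prop:round}]
Let $\pi\in\mF$, and write $a=a(\pi)$ and $h=2a+r+1$. By Lemma \ref{lem:witness}, $h\le D$, so $(n)_h\ge(n-D)^h$. Claim \ref{clm:pattern} now gives
\begin{align*}
\Prob[\pi\text{ occurs and }\tau\ge t]
&\le\frac{2^am^{r+1}}{(n-D)^{(1-\varepsilon)h}}
\le\frac{2^am^{r+1}}{n^h}\left(\frac{n^{\varepsilon}}{1-D/n}\right)^{h}\\
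&\le\left(\frac2{n^2}\right)^a\left(\frac mn\right)^{r+1}(2e)^r,
\end{align*}
where the last inequality uses $h\le rg$ and \eqref{eq:parameters}.

If $\tau=t$, then some $\pi\in\mF$ occurs. We sum over $\mF$ using Lemma \ref{lem:witness}, and then apply $\binom Dr\le(eD/r)^r$ and $m\le rK$:
\[
\Prob[\tau=t]\le n\binom Dr\left(\frac mn\right)^{r+1}(2e)^r
\le m\left(\frac{2e^2Dm}{rn}\right)^r\le rK\theta^r,
\]
where $\theta=17DK/n\le1/2$. Each value of $r=\lceil(n-2t)/K\rceil\ge1$ arises for at most $K$ values of $t$. Therefore
\begin{equation}\label{eq:final}
\Prob[\tau<\infty]\le K^2\sum_{r\ge1}r\theta^r=\frac{K^2\theta}{(1-\theta)^2}\le\frac{68DK^3}{n}.
\end{equation}
Since the process saturates when $\tau=\infty$, this completes the proof.
\end{proof}

\section{Proof of Claim \ref{clm:pattern}}\label{sec:claim}

We first compare a single step of the process with a uniformly random choice of a pair.

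\begin{lem}\label{lem:step}
Let $1\le s\le n/2$, and condition on any outcome of the first $s-1$ steps for which $\tau\ge s$. Let $X\subseteq W_{s-1}$ have at least two vertices, and let $q=\binom{|X|}2/\binom{|W_{s-1}|}2$. Then $e_s\subseteq X$ with probability at most $q^{1-\varepsilon}$.
\end{lem}

\begin{proof}
Write $w=|W_{s-1}|$, $N=\binom w2$, and $y=w-|X|$. The number of pairs in $W_{s-1}$ that meet $W_{s-1}\setminus X$ is
\[
(1-q)N\ge y(w-1)/2\ge yw/4.
\]
As no vertex is crowded at time $s-1$, at most $yw/K\le\varepsilon(1-q)N$ of these pairs are forbidden. So at least $(1-\varepsilon)(1-q)N$ available pairs are not contained in $X$, while at most $qN$ are. The probability in question is thus at most
\[
\frac{q}{q+(1-\varepsilon)(1-q)}=\frac{q}{(1-\varepsilon)+\varepsilon q}\le q^{1-\varepsilon},
\]
because $(1-\varepsilon)\cdot1+\varepsilon\cdot q\ge q^\varepsilon$ by the weighted AM--GM inequality.
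\end{proof}

\begin{proof}[Proof of Claim \ref{clm:pattern}]
For $s\in[t]$, let $R_s$ be the union of $U$ and the pairs $f_i$ with $t_i>s$. Define
\[
X_s=\begin{cases}f_i&\text{if $s=t_i$ for some $i$},\\ W_{s-1}\setminus R_s&\text{otherwise},\end{cases}
\]
and say that step $s$ \termdefine{complies} if $e_s\subseteq X_s$. Provided that $t$ chords are chosen, the pattern occurs exactly when steps $1,\dots,t$ all comply.

If the steps before $s$ comply, then $U$ and all pairs $f_i$ with $t_i\ge s$ are still uncovered. In that case $X_s\subseteq W_{s-1}$, and its size is a number $x_s$ that depends only on the pattern: it is $2$ or $n-2(s-1)-|R_s|$, respectively. Here $x_s\ge2$, since $|R_s|\le m+2(t-s)=n-2s$. Put
\[
q_s=\binom{x_s}2\Big/\binom{n-2(s-1)}2.
\]
Let $B_s$ be the event that $\tau\ge s$ and the first $s$ steps comply. Lemma \ref{lem:step} gives $\Prob[B_s]\le q_s^{1-\varepsilon}\,\Prob[B_{s-1}]$. Hence
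\[
\Prob[\text{the pattern occurs and }\tau\ge t]=\Prob[B_t]\le(q_1q_2\cdots q_t)^{1-\varepsilon}.
\]

To evaluate the product, consider the unconstrained process, in which $e_s$ is uniform among all pairs of uncovered vertices. By the same decomposition into steps, the pattern occurs in that process with probability exactly $q_1q_2\cdots q_t$. On the other hand, the unconstrained process can be generated by ordering the vertices uniformly at random and letting $e_s$ consist of the vertices in positions $2s-1$ and $2s$. The $2a+b$ vertices of the pattern have $(n)_{2a+b}$ equally likely placements. The pattern occurs when each $f_i$ fills positions $2t_i-1$ and $2t_i$, and $U$ lies within the last $m$ positions. There are $2^a(m)_b$ such placements, so $q_1q_2\cdots q_t=2^a(m)_b/(n)_{2a+b}$.
\end{proof}

\section{Many graphs of high girth: proof of Theorem \ref{thm:count}}\label{sec:count}

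As in \cite[Section 5]{LS}, we count successful runs. We may round $g$ up to an integer that is at least $3$. Let $3\le d\le k$, let $G$ be $(d-1)$-regular, and consider the $(G,g,d)$-high-girth process. By \eqref{eq:final}, $\Prob[\tau=\infty]\ge1/2$ for large $n$.

When no vertex is crowded, at least half of the pairs in $W_t$ are available. So each run with $\tau=\infty$ has probability at most
\[
\prod_{t=0}^{n/2-1}\frac{2}{\binom{n-2t}2}=\frac{2^n}{n!},
\]
and there are at least $n!/2^{n+1}$ such runs. A given perfect matching is produced by at most $(n/2)!$ of them. Consequently, at least $\frac12(n/8)^{n/2}$ perfect matchings can be added to $G$ to give a $d$-regular graph with no new cycle shorter than $g$.

Now start from any of the $(n-1)!/2$ Hamilton cycles, and add such a matching for each of $d=3,\dots,k$. A given $k$-regular graph is obtained at most $(k-1)^{kn/2}$ times, since it suffices to record which of the $k-1$ stages supplied each edge. The number of distinct graphs is therefore at least
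\[
\frac{(n-1)!}{2}\left(\frac12\left(\frac n8\right)^{n/2}\right)^{k-2}(k-1)^{-kn/2}=(\Omega(n))^{kn/2}.
\]
This proves Theorem \ref{thm:count}.

\section{Closing remarks and open questions}\label{sec:closing}

\begin{itemize}
\item The constant in Theorem \ref{thm:main} is absolute. Hence the process also saturates with high probability when $k$ grows with $n$, as long as $3\le g\le c\log_{k-1}(n)$ for a fixed $c<1$.

\item If the last two uncovered vertices behaved like a random pair, they would be too close with probability of order $(k-1)^g/n$. This heuristic suggests that, for fixed $k$, the factor $(g\log n)^3$ in Theorem \ref{thm:main} is unnecessary. Does the process saturate with high probability whenever $(k-1)^g=o(n)$?

\item Linial and Simkin \cite[Section 6]{LS} ask about a variant that starts from the empty graph and may join any two distant vertices of degree less than $k$. We have not treated it. In our comparison, the number of uncovered vertices after each step is known in advance, whereas in the variant the number of vertices of degree less than $k$ is random. Is there a comparably short argument in that setting?
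\end{itemize}

\end{document}
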